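\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ul}{\underline{u}}
\newcommand{\Ul}{\underline{U}}
\newcommand{\ol}{\overline{\rho}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\HH}{\mathcal{H}}

\title[Radial Graphs of Prescribed Curvature and Boundary]{A Short Proof of Existence for Strictly Locally Convex Radial Graphs of Prescribed Curvature and Boundary in Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sui's $C^2$ estimate and existence theorem for strictly locally convex radial graphs with prescribed curvature and boundary in a space form. A scaling inequality and a monotone iteration treat the three space forms at once, without degree theory. One of the structure conditions on the curvature function is shown to be unnecessary.
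\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 2$, and let $N^{n+1}(K)$ be Euclidean space $\mathbb{R}^{n+1}$, the open hemisphere $\mathbb{S}^{n+1}_+$ or hyperbolic space $\mathbb{H}^{n+1}$, according as $K = 0$, $1$ or $-1$. In polar coordinates $(z,\rho)$ its metric is
\[ \bar g = d\rho^2 + \phi^2(\rho)\,\sigma, \]
where $\sigma$ is the round metric of $\mathbb{S}^n$ and $\phi(\rho)$ equals $\rho$, $\sin\rho$ (with $\rho<\pi/2$) or $\sinh\rho$. A positive function $\rho$ on the closure of a smooth domain $\Omega\subset\mathbb{S}^n$ has a radial graph $\Sigma=\{(z,\rho(z))\}$, whose principal curvatures for the outward normal we denote by $\kappa[\rho]=(\kappa_1,\dots,\kappa_n)$. Both $\Sigma$ and $\rho$ are called \emph{strictly locally convex} if $\kappa[\rho]$ takes values in the cone $\Gamma_n^+=(0,\infty)^n$. Given a smooth function $\psi>0$ on $N^{n+1}(K)$ and a smooth radial graph $\varphi$, we study the Dirichlet problem
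\begin{equation}\label{problem}
f(\kappa[\rho])=\psi(z,\rho)\quad\text{in }\Omega,\qquad \rho=\varphi\quad\text{on }\partial\Omega .
\end{equation}

For general curvature functions $f$, problems of this type go back to the work of Caffarelli--Nirenberg--Spruck \cite{CNSV} on vertical graphs. Radial graphs in $\mathbb{R}^{n+1}$ were treated by Guan--Spruck \cite{GS93} and Guan \cite{Guan95} for Gauss curvature, and by Su \cite{Su} for general $f$. Sui extended these results to space forms, in \cite{Sui1} for Gauss curvature and in \cite{Sui} for general $f$. For hypersurfaces that need not be graphs, see Guan--Spruck \cite{GS04}, Trudinger--Wang \cite{TW} and Smith \cite{Smith}.

The function $f$ is symmetric, smooth in $\Gamma_n^+$ and continuous on its closure, and it satisfies
\begin{gather}
f_i:=\partial f/\partial\lambda_i>0\quad\text{in }\Gamma_n^+,\quad i=1,\dots,n, \label{f1}\\
f\text{ is concave in }\Gamma_n^+, \label{f2}\\
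f>0\ \text{ in }\Gamma_n^+,\qquad f=0\ \text{ on }\partial\Gamma_n^+, \label{f3}\\
\lim_{R\to\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)=\infty\quad\text{for every }\lambda\in\Gamma_n^+. \label{f4}
\end{gather}
As in \cite{GS93,Su,Sui}, the domain contains no hemisphere, that is,
\begin{equation}\label{hemi}
r:=\max_{\Ob}d<\frac{\pi}{2},\qquad\text{where } d=\operatorname{dist}(\cdot,\partial\Omega).
\end{equation}

We prove the two main theorems of \cite{Sui}. The first is an a priori estimate.

\begin{thm}\label{T1}
Assume \eqref{f1}--\eqref{hemi}. Let $\ol\in C^2(\Ob)$ be a radial graph which equals $\varphi$ on $\partial\Omega$ and is strictly locally convex near $\partial\Omega$. Then every strictly locally convex solution $\rho\in C^4(\Omega)\cap C^2(\Ob)$ of \eqref{problem} with $\rho\leq\ol$ satisfies
\begin{equation}\label{mainest}
\|\rho\|_{C^2(\Ob)}\leq C,\qquad C^{-1}\leq\kappa_i\leq C .
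\end{equation}
The constant $C$ is determined by $\Omega$, $\|\psi\|_{C^2}$, $\inf\psi$, $\|\varphi\|_{C^4}$, $\|\ol\|_{C^1(\Ob)}$, $\inf_{\partial\Omega}\ol$ and the convexity of $\ol$.
\end{thm}

Here $n$ and $f$ are regarded as fixed. The convexity of $\ol$ refers to the width of a collar of $\partial\Omega$ and a positive lower bound for $\kappa_i[\ol]$ on it. When $K=1$, the upper bound for $\ol$ is understood to be less than $\pi/2$. The second theorem gives existence.

\begin{thm}\label{T2}
Assume \eqref{f1}--\eqref{hemi}. Let $\ol\in C^\infty(\Ob)$ be a strictly locally convex radial graph with
\begin{equation}\label{sub}
f(\kappa[\ol])\geq\psi(z,\ol)\quad\text{in }\Omega,\qquad \ol=\varphi\quad\text{on }\partial\Omega .
\end{equation}
Then \eqref{problem} has a strictly locally convex solution $\rho\in C^\infty(\Ob)$ with $\rho\leq\ol$, and this solution satisfies \eqref{mainest}.
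\end{thm}

In \cite{Su,Sui} it is also assumed that
\begin{equation}\label{extra}
\inf\Big\{\sum f_i(\lambda)\lambda_i:\ \psi_0\leq f(\lambda)\leq\psi_1\Big\}>0\quad\text{whenever }0<\psi_0<\psi_1 .
\end{equation}
We do not need this condition, which is not a consequence of the others (Remark \ref{example}).

The obstacle to existence is that the linearization of \eqref{problem} may have a kernel. For constant Gauss curvature in $\mathbb{R}^{n+1}$, Guan--Spruck \cite{GS93} overcame it by monotone iteration, which requires $C^2$ bounds that are uniform along the sequence. Su \cite{Su} instead solved an auxiliary equation with invertible linearization and then applied degree theory. Sui \cite{Sui1,Sui} follows Su in $\mathbb{R}^{n+1}$ and $\mathbb{H}^{n+1}$, with a different auxiliary equation in each, using the degree of Li \cite{Li} together with a strong maximum principle and a Hopf lemma. The hemisphere is reached there by deforming the ambient metric, a second degree argument and an approximation.

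We return to the iteration of Guan--Spruck, and three observations make it short. First, in the variable $u=\phi'/\phi$, replacing $u$ by $su$ with $s\geq1$ multiplies the curvatures by at most a fixed power of $s$ (Lemma \ref{scale}). So for large $m$ the equation $f(\kappa)=b(z)u^m$ has a comparison principle and an invertible linearization. This extends Su's idea to all three space forms, including the hemisphere. Second, the curvature estimate tolerates a right hand side whose $C^2$ norm is as large as that of the solution (Theorem \ref{global}). The iterates therefore satisfy $\|u_{k+1}\|_{C^2}\leq\max\{\|u_k\|_{C^2},C\}$, and no further estimate is needed. Third, the curvature estimate itself follows from the tangent plane inequality for $f$, written in a rotating frame along one geodesic. This replaces the Andrews--Gerhardt inequality \cite{And94,Ger} and the splitting of indices used in \cite{Sui}. The gradient and boundary estimates are the known ones, arranged so that a single barrier lemma suffices and no explicit formula for the linearized operator is required. Apart from standard facts about hypersurfaces and symmetric functions of matrices, we quote only linear elliptic theory and the Evans--Krylov theorem.

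Section 2 rewrites the equation and proves the scaling inequality. Sections 3 and 4 contain the boundary and global estimates, which give Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 5.

\section{Radial graphs in space forms and reformulation of equation \eqref{problem}}

Let $\nabla$ be the connection of $\mathbb{S}^n$, and write tensors in an orthonormal frame. The metric and second fundamental form of a radial graph are (see \cite{SX})
\[
g_{ij}=\phi^2\delta_{ij}+\rho_i\rho_j,\qquad
h_{ij}=\frac{-\phi\rho_{ij}+2\phi'\rho_i\rho_j+\phi^2\phi'\delta_{ij}}{\sqrt{\phi^2+|\nabla\rho|^2}} .
\]
As in \cite{Sui}, we use the unknown $u=\phi'(\rho)/\phi(\rho)$. Its range is $(u_*,\infty)$, where $u_*=0$ for $K=0,1$ and $u_*=1$ for $K=-1$. Put
\[
U=\nabla^2u+uI,\qquad q=\frac{\nabla u}{\sqrt{u^2+K}},\qquad B(q)=\sqrt{1+|q|^2}\,(I+q\otimes q).
\]
Since $u^2+K=\phi^{-2}$ and $\nabla u=-\phi^{-2}\nabla\rho$, we have
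\[ g=\phi^2(I+q\otimes q),\qquad h=\frac{\phi^2\,U}{\sqrt{1+|q|^2}} . \]
Thus \emph{the principal curvatures are the eigenvalues of $U$ with respect to $B(q)$}, and strict local convexity means $U>0$. Let $\ul$ and $\Ul$ correspond to $\ol$. The inequality $\rho\leq\ol$ becomes $u\geq\ul$.

For a positive definite matrix $A$ with eigenvalues $\lambda(A)$, let $F(A)=f(\lambda(A))$. Recall that $F$ is smooth and concave, and that its derivative $F'(A)$ equals $\operatorname{diag}(f_1,\dots,f_n)$ when $A$ is diagonal (see \cite{CNSIII}). For $S>0$ define
\[
G(S,p,u)=F(PSP),\qquad P=P(p,u)=B\Big(\frac{p}{\sqrt{u^2+K}}\Big)^{-1/2}.
\]
Keeping the letter $\psi$ for the right hand side, we can write \eqref{problem} as
\begin{equation}\label{eq}
G[u]:=G(U,\nabla u,u)=\psi(z,u)\quad\text{in }\Omega,\qquad u=\ul\quad\text{on }\partial\Omega .
\end{equation}
The function $G$ is elliptic and concave in $S$. We denote its derivatives with respect to $S_{ij}$, $p_i$ and $u$ by $G^{ij}$, $G^i$ and $G_u$.

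\subsection{Properties used for the a priori estimates}

\begin{lemma}\label{structure}
Let $(p,u)$ range over a compact subset of $\mathbb{R}^n\times(u_*,\infty)$, let $S>0$ and $\kappa=\lambda(PSP)$, and fix $\epsilon>0$. The following hold uniformly in $(p,u)$.
\begin{enumerate}
\item[(a)] $G(S,p,u)\to\infty$ as $|S|\to\infty$ with $S\geq\epsilon I$.
\item[(b)] If $G(S,p,u)\geq\epsilon$ and $|S|\leq1/\epsilon$, then $S\geq cI$ with $c=c(\epsilon)>0$.
\item[(c)] $\sum f_i\kappa_i\leq G$, and $|G^{ij}S_{jk}|+|G^i|+|G_u|\leq CG$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $P$ and $P^{-1}$ are bounded, the ordered eigenvalues of $S$ and $PSP$ are comparable. So (a) follows from \eqref{f1} and \eqref{f4}, and (b) from \eqref{f3}.

By concavity, $0=f(0)\leq f(\kappa)-\sum f_i\kappa_i$. Hence, with $A=PSP$, the symmetric matrix $Q=F'(A)A$ has its eigenvalues $f_i\kappa_i$ in $(0,G]$. If a dot denotes the derivative in $p_i$ or $u$, then
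\[ (G^{ij})\,S=PF'(A)PS=PQP^{-1},\qquad \dot G=2\operatorname{tr}\big(Q\dot PP^{-1}\big). \]
This proves (c).
\end{proof}

\subsection{The scaling inequality used for existence}

\begin{lemma}\label{scale}
Let $a>u_*$ and $\mu=1+3/(a^2+K)$. If $u>a$ and $U>0$, then
\[ G[su]\leq s^{\mu}\,G[u]\qquad\text{for every constant } s\geq1 . \]
\end{lemma}

\begin{proof}
Passing from $u$ to $su$ multiplies $U$ by $s$, and multiplies $q$ by
\[ \theta=s\sqrt{\frac{u^2+K}{s^2u^2+K}},\qquad\text{where}\quad \frac{d\ln\theta}{d\ln s}=\frac{K}{s^2u^2+K}\geq-\frac1{a^2+K}. \]
So $\theta\geq\theta_0:=s^{-1/(a^2+K)}$. Since $\theta_0\leq1$, we get $B(\theta q)\geq B(\theta_0q)\geq\theta_0^3B(q)$. By the min-max principle, each of the ordered principal curvatures is multiplied by at most $s\theta_0^{-3}=s^\mu$. It remains to use \eqref{f1} and the inequality $f(s^\mu\kappa)\leq s^\mu f(\kappa)$, which holds because $f$ is concave and $f(0)=0$.
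\end{proof}

\section{Boundary estimates for second derivatives}

In Sections 3 and 4 we assume the hypotheses of Theorem \ref{T1}, and $c$, $C$ denote positive constants controlled by the data listed there. \emph{In this section they depend on $\psi$ only through $\|\psi\|_{C^1}$ and $\inf\psi$.} Let $\nn$ be the interior unit normal of $\partial\Omega$. Fix $c_0>0$ and $\delta\in(0,r)$ such that the collar $\{d\leq\delta\}\subset\Ob$ is smoothly foliated by the normal geodesics and $\Ul\geq3c_0I$ on it.

We begin with the $C^1$ estimate of Guan--Spruck \cite{GS93}. It does not use the equation.

\begin{lemma}\label{C1}
If $u\in C^2(\Ob)$ satisfies $U>0$ and $u\geq\ul$ in $\Omega$, and $u=\ul$ on $\partial\Omega$, then
\[ \min_{\Ob}\ul\leq u\leq C_0:=\frac{\max_{\partial\Omega}\ul}{\cos r},\qquad |\nabla u|\leq C, \]
with $C$ independent of $\psi$.
\end{lemma}

\begin{proof}
Along a unit speed geodesic in $\Ob$ we have $u''+u\geq0$, so for $0\leq t\leq\pi$
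\[ u(t)-u(0)\cos t-u'(0)\sin t=\int_0^t\sin(t-s)\,(u''+u)(s)\,ds\geq0 . \]
On a shortest geodesic from an interior maximum point of $u$ to $\partial\Omega$, this gives $u\leq C_0$. In particular $\ul\leq C_0$, so $\|\ul\|_{C^1}\leq C$. On the normal geodesics of length $\delta$ it gives $u_\nn\leq C_0/\sin\delta$. Since also $u_\nn\geq\ul_\nn$, the gradient is bounded on $\partial\Omega$. Finally, at an interior maximum of $u^2+|\nabla u|^2$ we have $U\nabla u=0$, and hence $\nabla u=0$.
\end{proof}

From now on the norms and the infimum of $\psi$ are taken over $\Ob\times[\min\ul,C_0]$, and Lemma \ref{structure} applies to the solution $u$ of \eqref{eq}. The next lemma uses the barrier of Guan \cite{Guan98}, on a whole collar of $\partial\Omega$.

\begin{lemma}\label{barrier}
Let $X$ be a section of $T\mathbb{S}^n$ along $\partial\Omega$ and $b$ a function on $\partial\Omega$, both with controlled $C^2$ norm. Suppose that $W=\langle X,\nabla u\rangle+b$ is nonnegative on $\partial\Omega$ and vanishes at $z_0\in\partial\Omega$. Then $\nabla^2u(X,\nn)\geq-C$ at $z_0$.
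\end{lemma}

\begin{proof}
Extend $X$ and $b$ to be parallel along the normal geodesics. Put $L=G^{ij}\nabla_{ij}+G^i\nabla_i$ and $T=\sum G^{ii}$, with coefficients evaluated at $(U,\nabla u,u)$. Differentiating \eqref{eq} and using Lemma \ref{structure}(c), we find $G^{ij}\nabla_kU_{ij}+G^iu_{ik}=O(1)$. Moreover $\nabla_kU_{ij}=u_{kij}+O(1)$ by the Ricci identity, and $G^{ij}u_{jk}=O(1+T)$ by Lemma \ref{structure}(c). Therefore
\begin{equation}\label{LW}
LW=X^k\big(G^{ij}u_{kij}+G^iu_{ki}\big)+2G^{ij}u_{jk}\nabla_iX^k+O(1+T)\leq C(1+T).
\end{equation}

Fix $\epsilon\in(0,1)$ with $\epsilon|\nabla^2d|\leq c_0$ on $\{d\leq\delta\}$. For $R\geq\epsilon/\delta$ consider
\[ v=u-\ul+\epsilon d-\tfrac R2d^2\qquad\text{on } D=\{z\in\Omega: d<\epsilon/R\}. \]
Since $0\leq\epsilon-Rd\leq\epsilon$ in $D$, the gradient of $v$ is bounded independently of $R$, and
\[ \nabla^2v=U-\Ul-(u-\ul)I+(\epsilon-Rd)\nabla^2d-R\,\nabla d\otimes\nabla d\leq U-S-c_0I, \]
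where $S=c_0I+R\,\nabla d\otimes\nabla d$. By concavity, $G^{ij}(U-S)_{ij}\leq\psi-G(S,\nabla u,u)$. Using Lemma \ref{structure}(a), we fix $R$ so large that
\begin{equation}\label{Lv}
Lv\leq C-G(S,\nabla u,u)-c_0T\leq-c_0(1+T)\quad\text{in }D .
\end{equation}
We have $v=0$ on $\partial\Omega$ and $v\geq\epsilon^2/(2R)$ on the rest of $\partial D$. So for a large controlled $C'$, the function $C'v+W$ is nonnegative on $\partial D$, and $L(C'v+W)<0$ in $D$ by \eqref{LW} and \eqref{Lv}. Hence it is nonnegative in $D$. It vanishes at $z_0$, so its normal derivative $C'v_\nn+\nabla^2u(X,\nn)$ is nonnegative there.
\end{proof}

\begin{prop}\label{bdry}
$|\nabla^2u|\leq C$ on $\partial\Omega$.
\end{prop}

\begin{proof}
For $\xi$ tangent to $\partial\Omega$, let $\II(\xi,\xi)=\langle\nabla_\xi\xi,\nn\rangle$. Then
\begin{equation}\label{tang}
U(\xi,\xi)=Z(\xi,\xi)-u_\nn\,\II(\xi,\xi),\qquad Z:=\nabla^2_{\partial\Omega}\ul+\ul\,\sigma ,
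\end{equation}
where $\nabla^2_{\partial\Omega}$ is the intrinsic Hessian of $\partial\Omega$. The tensor $Z$ depends only on the boundary values, and its $C^2$ norm is controlled since $\|\varphi\|_{C^4}$ is. In particular the tangential part of $U$ is bounded.

We extend any unit vector $\xi\in T_{z_0}\partial\Omega\subset\mathbb{R}^{n+1}$ to a vector field on $\partial\Omega$ by projecting it orthogonally to each tangent space. Lemma \ref{barrier} with $W=\pm\langle\xi,\nabla u-\nabla\ul\rangle$, which vanishes on $\partial\Omega$, gives $|U(\xi,\nn)|\leq C$.

Next we bound the tangential part of $U$ from below, by the method of Trudinger \cite{Tru}. Let $\omega$ be the minimum of $U(\xi,\xi)$ over all unit vectors tangent to $\partial\Omega$. Suppose that it is attained at $\xi\in T_{z_0}\partial\Omega$, and that $\omega\leq c_0$. Formula \eqref{tang} holds for $\ul$ as well, so
\[ (u-\ul)_\nn\,\II(\xi,\xi)=\Ul(\xi,\xi)-\omega\geq2c_0\quad\text{at }z_0 . \]
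As $0\leq(u-\ul)_\nn\leq C$, it follows that $\II(\xi,\xi)\geq c$ at $z_0$. By \eqref{tang}, Lemma \ref{barrier} applies to $W=U(\xi,\xi)-\omega|\xi|^2$ with $X=-\II(\xi,\xi)\,\nn$, and yields $u_{\nn\nn}(z_0)\leq C$. Since $U\geq0$, we obtain $|U(z_0)|\leq C$, and Lemma \ref{structure}(b) bounds $\omega$ from below. In all cases, then, $\omega\geq c_1$ for a controlled $c_1>0$.

At any boundary point and for any tangent vector $\xi$ we now have
\[ U(\xi+t\nn,\xi+t\nn)\geq c_1|\xi|^2-C|\xi||t|+U(\nn,\nn)\,t^2 . \]
So either $U(\nn,\nn)\leq C$ or $U\geq\frac{c_1}{2}I$. In the second case $|U|\leq C$ by \eqref{eq} and Lemma \ref{structure}(a).
\end{proof}

\section{Global estimates for the principal curvatures}

The following statement contains Theorem \ref{T1}. The extra room in the second inequality of \eqref{Lambda} will be used in Section 5.

\begin{thm}\label{global}
In the setting of Theorem \ref{T1}, suppose that
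\begin{equation}\label{Lambda}
\|\psi\|_{C^1}+\frac1{\inf\psi}\leq\Lambda,\qquad \|\psi\|_{C^2}\leq\Lambda\big(1+\|u\|_{C^2(\Ob)}\big).
\end{equation}
Then $\|u\|_{C^2(\Ob)}\leq C$ and $C^{-1}\leq\kappa_i\leq C$, where $C$ depends on $\psi$ only through $\Lambda$.
\end{thm}

Our comparison function is a simpler form of the one in \cite{Sui}, which comes from \cite{JL,SX}. Gaining third order terms from the choice of a frame is an idea found in Andrews' tensor maximum principle \cite{And07}; compare also \cite{BCD}. The fact that \eqref{f4} forces $\sum f_i$ to blow up with the curvature appears, for homogeneous $f$, in Smith \cite{Smith}.

\begin{proof}
In this proof, derivatives are covariant derivatives on $\Sigma$. Let $\nu$ be the outward unit normal, and put
\[ \Phi=\int_0^\rho\phi,\qquad \tau=\bar g(\phi\,\partial_\rho,\nu)=\frac{\phi}{\sqrt{1+|q|^2}} . \]
By Lemma \ref{C1}, $\Phi$, $\tau$ and $\phi'$ lie between controlled positive constants. The ambient Hessian of $\Phi$ is $\phi'\bar g$. Together with the Codazzi and Gauss equations, this gives the following standard identities in an orthonormal frame of principal directions (see \cite{GL,SX}):
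\begin{gather}
\Phi_{ii}=\phi'-\tau\kappa_i,\qquad \tau_i=\kappa_i\Phi_i,\qquad \tau_{ii}=\sum_kh_{iik}\Phi_k+\phi'\kappa_i-\tau\kappa_i^2, \label{ids}\\
h_{1i1}=h_{11i},\qquad h_{ii11}=h_{11ii}-(K+\kappa_1\kappa_i)(\kappa_1-\kappa_i). \label{simons}
\end{gather}

Let $\beta=2/\min_\Sigma\phi'$, and let $M$ be the least constant such that
\[ \max_i\kappa_i\leq w:=M\tau e^{-\beta\Phi}\quad\text{on }\Sigma . \]
At some point $x_0$ we have $w=\kappa_1\geq\dots\geq\kappa_n$. Then
\begin{equation}\label{compare}
\|u\|_{C^2(\Ob)}\leq C(1+M)\leq C\big(1+\kappa_1(x_0)\big).
\end{equation}
By Lemma \ref{structure}(b), it therefore suffices to bound $\kappa_1(x_0)$. In view of Proposition \ref{bdry}, we may assume that $x_0$ is an interior point and that $\kappa_1\geq\max\{1,\beta\tau\}$ there. From now on $\kappa_i$ and $f_i$ denote the values at $x_0$, and $\Theta=\ln w$.

Choose principal directions $e_1,\dots,e_n$ at $x_0$, and extend them by parallel transport along the geodesics from $x_0$. The function $w-h(e_1,e_1)$ has a minimum at $x_0$. So \eqref{simons} gives
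\begin{equation}\label{touch}
h_{1i1}=w_i=\kappa_1\Theta_i,\qquad h_{ii11}\leq w_{ii}+\kappa_1(1+\kappa_i^2)\qquad\text{at }x_0 .
\end{equation}

Let $\gamma(t)$ be the geodesic with $\gamma(0)=x_0$ and $\gamma'(0)=e_1$. Along $\gamma$ we use the orthonormal frame $E_i=\exp(tJ)e_i$, where $J$ is the constant skew-symmetric matrix given by
\[ Je_1=\sum_{i>1}\Theta_i(x_0)\,e_i,\qquad Je_i=-\Theta_i(x_0)\,e_1\quad(i>1). \]
By the concavity of $F$,
\[ \psi(\gamma(t))=F\big(h(E_i,E_j)\big)\leq\psi(x_0)+\sum_if_i\,\big(h(E_i,E_i)-\kappa_i\big). \]
Since $h(E_1,E_1)\leq w$, with equality at $t=0$, the function
\begin{equation}\label{onevar}
t\longmapsto f_1w+\sum_{i>1}f_i\,h(E_i,E_i)-\psi
\end{equation}
has a minimum at $t=0$. At that point $w_{ii}=\kappa_1(\Theta_{ii}+\Theta_i^2)$, and for $i>1$ we get from \eqref{touch}
\begin{align*}
\frac{d^2}{dt^2}h(E_i,E_i)&=h_{ii11}-4\Theta_ih_{1i1}+2\Theta_i^2(\kappa_1-\kappa_i)\\
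&=h_{ii11}-2\Theta_i^2(\kappa_1+\kappa_i)\ \leq\ \kappa_1\big(\Theta_{ii}+1+\kappa_i^2\big).
\end{align*}
The second derivative of \eqref{onevar} at $t=0$ is nonnegative, so
\begin{equation}\label{key}
\frac{\psi_{11}}{\kappa_1}\leq f_1\Theta_1^2+\sum_if_i\big(\Theta_{ii}+1+\kappa_i^2\big).
\end{equation}

We estimate the terms of \eqref{key}. With $\bar\nabla$ the ambient connection, \eqref{Lambda} and \eqref{compare} give
\[ \psi_{11}=\bar\nabla^2\psi(e_1,e_1)-\kappa_1\bar\nabla_\nu\psi\geq-C\kappa_1 . \]
Next, $\Theta_1=(\kappa_1/\tau-\beta)\Phi_1$ and $\kappa_1\geq\beta\tau$, so $\Theta_1^2\leq\tau_1^2/\tau^2$. Finally, $\sum_if_ih_{iik}=\psi_k$ and $\sum f_i\kappa_i\leq\psi$ are bounded, so \eqref{ids} yields
\[ \sum f_i\Theta_{ii}\leq C-\sum f_i\kappa_i^2-\sum f_i\frac{\tau_i^2}{\tau^2}-\beta\phi'\sum f_i . \]
As $\beta\phi'\geq2$, inequality \eqref{key} reduces to $\sum f_i\leq C$. By monotonicity and concavity,
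\[ f(1+\kappa_1,1,\dots,1)\leq f(1+\kappa_1,\dots,1+\kappa_n)\leq\psi+\sum f_i\leq C, \]
and \eqref{f4} shows that $\kappa_1\leq C$.
\end{proof}

\begin{rem}\label{example}
Let $\mathsf g=(\prod\lambda_i)^{1/n}$ and $\mathsf h=(\sum\lambda_i^{-1})^{-1}$. The function $f=1-e^{-\mathsf g}+\sqrt{\mathsf{gh}}$ satisfies \eqref{f1}--\eqref{f4}. At $\lambda=(t^{-1},1,\dots,1,t^2)$ we have $f\to1$ and $\sum f_i\lambda_i=\mathsf ge^{-\mathsf g}+\sqrt{\mathsf{gh}}\to0$ as $t\to\infty$. So \eqref{extra} fails for this $f$.
\end{rem}

\section{Existence in $\mathbb{R}^{n+1}$, $\mathbb{H}^{n+1}$ and $\mathbb{S}^{n+1}_+$}

Assume the hypotheses of Theorem \ref{T2}. We use the Evans--Krylov theorem for concave elliptic equations, up to the boundary (\cite{Evans,Krylov,CKNS}; see also \cite[Chapter 17]{GT}), in the following form.

\begin{itemize}
\item[(EK)] Consider smooth solutions $u\geq\ul$ of \eqref{eq}, where the right hand side $\psi$ may vary. If $\|u\|_{C^2}\leq C$, $U\geq C^{-1}I$ and $\|\psi\|_{C^2}\leq C$ with a common constant $C$, then these solutions are bounded in $C^{2,\alpha}(\Ob)$ for some $\alpha\in(0,1)$.
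\end{itemize}
By Schauder theory, a $C^{2,\alpha}(\Ob)$ solution with $U>0$ and smooth data is smooth on $\Ob$.

Fix $a$ with $u_*<a<\min\ul$, and let $\mu$ be as in Lemma \ref{scale}. Call $u\in C^2(\Ob)$ \emph{admissible} if $u>a$ and $U>0$ on $\Ob$, and $u=\ul$ on $\partial\Omega$. Choose $m>\mu$ so large that
\[ \chi(z,u):=u^{-m}\psi(z,u) \]
is nonincreasing in $u$ on $\Ob\times[\min\ul,C_0]$, and set $\HH[u]=u^{-m}G[u]$. The equation to be solved is $\HH[u]=\chi(z,u)$, and \eqref{sub} says that $\HH[\ul]\geq\chi(z,\ul)$. For admissible $u$, Lemma \ref{scale} gives
\begin{equation}\label{decay}
\HH[su]\leq s^{\mu-m}\,\HH[u]<\HH[u]\qquad\text{for } s>1 .
\end{equation}

\begin{lemma}\label{comparison}
If $u$ and $v$ are admissible and $\HH[u]\leq\HH[v]$, then $u\geq v$.
\end{lemma}

\begin{proof}
Otherwise $s=\max(v/u)>1$, and $su$ touches $v$ from above at an interior point. At that point $\HH[v]\leq\HH[su]<\HH[u]$, by ellipticity and \eqref{decay}. This is a contradiction.
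\end{proof}

\begin{lemma}\label{aux}
If $b\in C^\infty(\Ob)$ and $0<b\leq\HH[\ul]$ on $\Ob$, then $\HH[u]=b$ has a smooth admissible solution $u\geq\ul$.
\end{lemma}

\begin{proof}
Let $b_t=(1-t)\HH[\ul]+tb$. Consider the set of $t\in[0,1]$ for which $\HH[u]=b_t$ has a smooth admissible solution. It contains $0$. Every such solution satisfies $u\geq\ul$ by Lemma \ref{comparison}, and solves $G[u]=b_t(z)u^m$. So the set is closed, by Theorem \ref{T1} and (EK).

Let $\mathcal L$ be the linearization of $\HH$ at such a solution. Differentiating \eqref{decay} at $s=1$ gives $\mathcal Lu\leq(\mu-m)\HH[u]<0$. Thus the elliptic operator $y\mapsto\mathcal L(uy)$ has a negative zeroth order coefficient, and $\mathcal L$ is an isomorphism from $\{y\in C^{2,\alpha}(\Ob):y|_{\partial\Omega}=0\}$ to $C^\alpha(\Ob)$. By the implicit function theorem the set is open. Hence it contains $1$.
\end{proof}

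\begin{proof}[Proof of Theorem \ref{T2}]
Starting from $u_0=\ul$, we define smooth admissible functions $u_k\geq\ul$ by
\[ \HH[u_{k+1}]=\chi(z,u_k),\qquad k=0,1,2,\dots \]
Lemma \ref{aux} applies at each step: we have $\ul\leq u_k\leq C_0$ by Lemma \ref{C1}, and so $\chi(z,u_k)\leq\chi(z,\ul)\leq\HH[\ul]$. The sequence is nondecreasing. Indeed $u_1\geq u_0$, and $u_k\geq u_{k-1}$ implies $\HH[u_{k+1}]\leq\HH[u_k]$, whence $u_{k+1}\geq u_k$ by Lemma \ref{comparison}.

The function $u_{k+1}$ solves \eqref{eq} with right hand side $\psi^{(k)}(z,u)=u^m\chi(z,u_k(z))$. By Lemma \ref{C1} the $u_k$ are bounded in $C^1(\Ob)$. So there is a constant $\Lambda$, independent of $k$, such that
\[ \|\psi^{(k)}\|_{C^1}+\frac1{\inf\psi^{(k)}}\leq\Lambda,\qquad\|\psi^{(k)}\|_{C^2}\leq\Lambda\big(1+\|u_k\|_{C^2}\big). \]
If $\|u_{k+1}\|_{C^2}\geq\|u_k\|_{C^2}$, then \eqref{Lambda} holds for $u_{k+1}$ and $\psi^{(k)}$, and Theorem \ref{global} gives $\|u_{k+1}\|_{C^2}\leq C$ with $C$ independent of $k$. In every case, therefore,
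\[ \|u_{k+1}\|_{C^2}\leq\max\big\{\|u_k\|_{C^2},\,C\big\}. \]
It follows that the $u_k$, and with them the $\psi^{(k)}$, are bounded in $C^2$. By Lemma \ref{structure}(b) we have $\nabla^2u_k+u_kI\geq cI$, and by (EK) the $u_k$ are bounded in $C^{2,\alpha}(\Ob)$.

Being monotone, the whole sequence converges in $C^2(\Ob)$ to an admissible function $u\in C^{2,\alpha}(\Ob)$ with $u\geq\ul$ and $\HH[u]=\chi(z,u)$. Thus $u$ solves \eqref{eq} and is smooth on $\Ob$. The corresponding $\rho\leq\ol$ solves \eqref{problem}, and Theorem \ref{T1}, applied to $\rho$ itself, gives \eqref{mainest} with the stated dependence of the constant.
\end{proof}

\end{document}
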